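\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\Out}{\operatorname{Out}}
\newcommand{\CVN}{\mathrm{CV}_N}
\newcommand{\G}{\mathcal G}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\renewcommand{\hat}{\widehat}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Quadratic growth via the mapping torus]
{Parabolic orbits and normal form for quadratically growing automorphisms of free groups: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Lustig and Ye that an efficient 2-level Dehn twist of a free group acts on Outer space with parabolic orbits, whose limits are explicit interior points of one boundary simplex. The uniqueness of their normal form follows.

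The proof takes place in the mapping torus, where twisted conjugacy becomes conjugacy of isometries of a tree. It needs neither train tracks nor earlier growth estimates, and it gives the length of the $n$-th iterate of a conjugacy class up to an error linear in $n$.
\end{abstract}

\maketitle

\section{Introduction}

If the lengths of curves on a surface grow subexponentially under a mapping class, then they grow at most linearly. Outer automorphisms of a free group $F=F_N$ of rank $N\ge2$ have more room: under $a\mapsto a$, $b\mapsto ba$, $c\mapsto cb$ the conjugacy class of $c$ grows quadratically.

For linear growth there is a normal form, due to Cohen and Lustig \cite{CL95,CL99}, called an \emph{efficient Dehn twist}. Its uniqueness comes from the action on Outer space $\CVN$. Every orbit is \emph{parabolic}, that is, it has the same limit in forward and backward time, and this limit reveals the graph-of-groups that carries the twist.

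Lustig and Ye \cite{LY} did the same for quadratic growth. Their \emph{efficient 2-level Dehn twists} are automorphisms of a graph-of-groups $\G$ with trivial edge groups that act on each vertex group by an efficient Dehn twist (see section~\ref{sec:two}). Every quadratically growing automorphism has a power of this form \cite{Ye1,Ye2,LY}, a fact we shall not need. We give a new proof of their main theorem \cite[Theorems 1.1 and 6.3]{LY}, to which we add an error term.

\begin{thm}\label{thm:parabolic}
Let $\phi\in\Out(F)$ be represented by an efficient 2-level Dehn twist $H:\G\to\G$, and let $[\Gamma]\in\CVN$. Let $T$ be the Bass--Serre tree of $\G$, with the positive edge lengths $L(E)$ given by \eqref{eq:L}. Then for every $g\in F$
\[
\|\phi^n(g)\|_{\widetilde\Gamma}=n^2\,\|g\|_T+O(|n|)\qquad(n\to\pm\infty).
\]
In particular the orbit of $[\Gamma]$ is parabolic, and its limit $[T]$ is an interior point of the simplex $\Delta_\G\subset\partial\CVN$.
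\end{thm}

The proof in \cite{LY} combines a growth estimate from \cite{Ye1} with a cancellation theorem for iterated products, which rests on an analysis of bonded paths in a graph-of-groups. A second route goes through improved relative train tracks. With them Bestvina, Feighn and Handel \cite{BFH} proved convergence of orbits for unipotent automorphisms of any polynomial degree, and the description of the limit trees in \cite[Theorem 6.1]{AGHW} is derived from their work. Related results are in Rodenhausen's thesis \cite{R}.

As in \cite{LY}, the theorem has two consequences.

\begin{thm}\label{thm:normal}
Let $H:\G\to\G$ and $H':\G'\to\G'$ be efficient 2-level Dehn twists. The outer automorphisms $\hat H$ and $\hat H'$ are conjugate in $\Out(F)$ if and only if $\hat H=\hat K^{-1}\hat H'\hat K$ for some graph-of-groups isomorphism $K:\G\to\G'$.
\end{thm}

\begin{cor}\label{cor:roots}
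(1) If a positive power of $\phi\in\Out(F)$ is represented by an efficient 2-level Dehn twist on $\G$, then $\phi$ is represented by a graph-of-groups automorphism $R:\G\to\G$.

\smallskip\noindent
(2) For $R:\G\to\G$ and $R':\G'\to\G'$ as in (1), $\hat R$ and $\hat R'$ are conjugate if and only if $\hat R=\hat K^{-1}\hat R'\hat K$ for some graph-of-groups isomorphism $K:\G\to\G'$.
\end{cor}

Our proof rests on one formula. The mapping torus $A\rtimes\langle\sigma\rangle$ of an efficient Dehn twist acts on the Bass--Serre tree of the twist, with translation lengths $\ell$. For distinct $s,s'$ in the coset $A\sigma$ we show
\begin{equation}\label{eq:key}
|s^ns'^{-n}|=\tfrac12\big(\ell(s)+\ell(s')\big)\,n^2+O(n).
\end{equation}
The element $s^ns'^{-n}$ is a product of iterates of two fixed elements of $A$. In a tree, if no factor cancels completely, the length of a product is determined by the lengths of the factors and of the products of two neighbours. All of these are given by one linear estimate, which comes from a telescoping product. Thus we never have to follow a cancellation through a word. Finally, $\|\phi^n(g)\|$ is up to a bounded error a sum of terms as in \eqref{eq:key}.

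Several ingredients have appeared before. The action of the mapping torus on the tree of a Dehn twist is used by Andrew and Martino \cite{AM} and by Dahmani and Touikan \cite{DT}, and Lemma~\ref{lem:end} is a relative of the acylindricity proved in \cite{DT}. The products $s^ns'^{-n}$ are the ``palangres'' of Coulon, Hilion, Horbez and Levitt \cite{CHHL}, who use them to pass from growth types in vertex groups to growth types in the whole group; formula \eqref{eq:cut} is of that kind. Proposition~\ref{prop:linear} reproves the length estimate behind the Cohen--Lustig theorem, and Step~1 of Proposition~\ref{prop:quadratic} reproves the estimate of \cite{Ye1}. For Theorem~\ref{thm:parabolic} we assume only standard facts on free groups and Bass--Serre trees.

\section{Preliminaries}

We fix a marked metric graph $\Gamma$, its universal cover $X=\widetilde\Gamma$ and a point $o\in X$. For $g\in F$ we put $|g|=d(o,go)$ and write $\|g\|$ for the translation length on $X$. Convergence in $\CVN\cup\partial\CVN$ means pointwise convergence of translation length functions up to scaling, and the $\phi$-orbit of $[\Gamma]$ consists of the classes of the functions $g\mapsto\|\phi^n(g)\|$. The interior of $\Delta_\G$ consists of the classes given by the Bass--Serre tree of $\G$ with positive edge lengths. Constants in $O(\cdot)$ may depend on everything except the exponents $n$ and $k$.

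\subsection{Graphs-of-groups and mapping tori}\label{sec:gog}

Let $\G$ be a finite graph-of-groups with edge maps $f_e:G_e\to G_{\tau(e)}$, where $\tau(e)$ is the terminal vertex of $e$. The path group $\Pi(\G)$ is generated by the vertex groups and by stable letters $t_e$, subject to $t_{\bar e}=t_e^{-1}$ and $f_{\bar e}(g)=t_ef_e(g)t_e^{-1}$. A word is \emph{connected} if it follows an edge path, and the closed connected words at a base vertex $v_0$ form $\pi_1\G$.

The vertices of the Bass--Serre tree are the cosets $UG_v$, for $U$ a connected word from $v_0$ to $v$. For each $e$ with $\tau(e)=v$ there is an edge $(U,e)$ from $Ut_{\bar e}G_{\tau(\bar e)}$ to $UG_v$, which depends only on $e$ and $Uf_e(G_e)$. The geodesic from $UG_v$ to $U'G_{v'}$ projects to the path underlying a reduced word for $U^{-1}U'$. See \cite{Bass,Serre}.

Let $H$ be an automorphism of $\G$ that is the identity on the underlying graph, with vertex automorphisms $H_v$ and correction terms $\delta(e)\in G_{\tau(e)}$. It induces an automorphism $H_*$ of $\Pi(\G)$, given by $H_v$ on $G_v$ and by $H_*(t_e)=\delta(\bar e)\,t_e\,\delta(e)^{-1}$, and hence an outer automorphism $\hat H$ of $\pi_1\G$. We compute in $\Pi(\G)\rtimes\langle\sigma\rangle$, where $\sigma W\sigma^{-1}=H_*(W)$.

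The \emph{mapping torus} is the subgroup $M=\pi_1\G\rtimes\langle\sigma\rangle$. The elements of the coset $(\pi_1\G)\sigma$ are called \emph{lifts}; conjugation by any lift represents $\hat H$. The action on the Bass--Serre tree extends to $M$ by
\begin{equation}\label{eq:action}
\sigma\cdot UG_v=H_*(U)G_v,\qquad \sigma\cdot(U,e)=(H_*(U)\delta(e),e).
\end{equation}
This action is trivial on the quotient graph. So it has no inversions, and it is isometric for any choice of lengths on the edges of $\G$.

\subsection{Efficient Dehn twists}\label{sec:twists}

A \emph{Dehn twist} $D:\G\to\G$ is the identity on the graph and on all vertex and edge groups, and satisfies $D_*(t_e)=t_ef_e(z_e)$ for \emph{twistors} $z_e\in G_e$ with $z_{\bar e}=z_e^{-1}$. We assume that $A=\pi_1\G$ is a subgroup of $F$. Of the conditions that make $D$ \emph{efficient} \cite{CL99} we use the following.
\begin{enumerate}
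\item[(D1)] $G_e\cong\Z$ and $z_e\ne1$.
\item[(D2)] $f_e(G_e)$ is a maximal cyclic subgroup of $G_{\tau(e)}$.
\item[(D3)] If $e\ne e'$ both end at $v$, no positive power of $f_e(z_e)$ is conjugate in $G_v$ to a positive power of $f_{e'}(z_{e'})$.
\end{enumerate}
The graph may be a single vertex without edges.

Let $S$ be the Bass--Serre tree, where each edge over $e$ has length $\|z_e\|>0$. We write $\ell$ for translation length on $S$. For a vertex $y=UG_v$ of $S$ put $\sigma_y=U\sigma U^{-1}$. This is well defined because $\sigma$ commutes with $G_v$.

\begin{lem}\label{lem:local}
(a) $\sigma_y$ is a lift that fixes $y$ and commutes with the stabilizer $A_y$. Moreover $\sigma_{my}=m\sigma_ym^{-1}$ for all $m\in M$.

\smallskip\noindent
(b) Let $y_0,\dots,y_r$ be the consecutive vertices of a geodesic in $S$, and put $\zeta_i=\sigma_{y_{i-1}}\sigma_{y_i}^{-1}$. Then $\zeta_i\in A_{y_i}$ and $\|\zeta_i\|=d(y_{i-1},y_i)$, and $\zeta_i^{-1}$ and $\zeta_{i+1}$ have no common positive power.
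\end{lem}

\begin{proof}
(a) This follows from $\sigma_y=UD_*(U)^{-1}\sigma$, $A_y=UG_vU^{-1}$ and \eqref{eq:action}. It suffices to check the last formula for $m\in A$ and for $m=\sigma$, where it is immediate.

(b) If $(U,e)$ runs from $y'$ to $y$, then
\[
\sigma_{y'}\sigma_y^{-1}=Ut_e^{-1}\sigma t_e\sigma^{-1}U^{-1}=Uf_e(z_e)U^{-1}.
\]
This gives the first two claims. It also shows that $\zeta_i$ and $\zeta_{i+1}^{-1}$ are the elements attached in this way to two distinct edges $(U,e)$ and $(Uh,e')$ ending at $y_i=UG_v$, where $h\in G_v$. A common positive power would force $e=e'$ by (D3). Since maximal cyclic subgroups of a free group are malnormal, (D2) would then give $h\in f_e(G_e)$, and the two edges would coincide.
\end{proof}

\section{2-level Dehn twists}\label{sec:two}

Now let $\G$ have trivial edge groups and $\pi_1\G=F$. We denote its vertices and edges by capital letters. A \emph{2-level Dehn twist} is an automorphism $H$ of $\G$, trivial on the graph, such that each $H_V$ is induced by an efficient Dehn twist $D_V$ of a graph-of-groups $\G_V$ with $\pi_1\G_V=G_V$. If $H_V$ is so induced only up to conjugation by some $g\in G_V$, one absorbs $g$ into the correction terms at $V$, which does not change $\hat H$. The same normalization is made in \cite[Remarks 4.2 and 4.3]{LY}.

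The \emph{$D_V$-conjugates} of a closed connected word $W$ in $\G_V$ are the words $U^{-1}W(D_V)_*(U)$, for connected words $U$ starting where $W$ does. An edge $E$ ending at $V$ is \emph{locally zero} if some $D_V$-conjugate of $\delta(E)^{-1}$ lies in a vertex group of $\G_V$. Otherwise it is \emph{forward}.

\begin{defn}[{\cite[Definition 4.4]{LY}}]
$H$ is \emph{efficient} if:
\begin{enumerate}
\item[(E1)] for each edge $E$, exactly one of $E$ and $\bar E$ is forward;
\item[(E2)] for distinct forward edges $E,E'$ ending at the same vertex $V$, the words $\delta(E)^{-1}$ and $\delta(E')^{-1}$ are not $D_V$-conjugate.
\end{enumerate}
\end{defn}

For a forward edge $E$ ending at $V$, let $e_1\cdots e_r$ be the loop underlying a $D_V$-conjugate of $\delta(E)^{-1}$ with the fewest stable letters. Put
\begin{equation}\label{eq:L}
L(E)=L(\bar E)=\tfrac12\sum_{i=1}^r\|z_{e_i}\|>0 .
\end{equation}

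\begin{rem}
(1) In \cite{LY} efficiency is phrased with $D_V^{-1}$-conjugates of $\delta(E)$, which are the inverses of the $D_V$-conjugates of $\delta(E)^{-1}$. The limit formula of \cite[Theorem 6.3]{LY} is printed with the $D_V$-class of $\delta(E)$. We read it with the class that occurs in the definition of efficiency, which gives \eqref{eq:L}.

(2) We assume, as \cite{LY} does tacitly, that $\G$ has an edge and has no vertex of valence one with trivial group. Without an edge $\Delta_\G$ is empty. Without the second condition Theorem~\ref{thm:normal} fails, since attaching such a vertex does not change $\hat H$. Proposition~\ref{prop:global} uses neither assumption.
\end{rem}

Let $T$ be the Bass--Serre tree of $\G$ and $M$ the mapping torus of $H$. The stabilizer of a vertex $x=UG_V$ is $M_x=U(G_V\rtimes\langle\sigma\rangle)U^{-1}$. This is a copy of the mapping torus of $D_V$, with $A=F_x$, and the lifts of $D_V$ correspond to the lifts of $H$ that fix $x$. So $M_x$ acts on a tree $S_x$ as in section~\ref{sec:twists}, with translation lengths $\ell_x$.

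By \eqref{eq:action}, an edge $\eps=(U,E)$ of $T$ is fixed by the lift
\[
s_\eps=U\,\delta(E)^{-1}\sigma\,U^{-1}.
\]
No other lift fixes $\eps$, because $F$ acts freely on edges. Hence $s_{\bar\eps}=s_\eps$, and $s_{g\eps}=gs_\eps g^{-1}$ for $g\in F$.

\begin{lem}\label{lem:dictionary}
Let $\eps,\eps'$ be edges of $T$ that end at $x$ and lie over $E,E'$.

\smallskip\noindent
(a) $\ell_x(s_\eps)=0$ if $E$ is locally zero, and $\ell_x(s_\eps)=2L(E)$ if $E$ is forward.

\smallskip\noindent
(b) If $E$ and $E'$ are distinct and forward, then $s_\eps\ne s_{\eps'}$.
\end{lem}

\begin{proof}
(a) Let $y=WG_v$ be a vertex of the tree of $\G_V$. The geodesic from $y$ to $\delta(E)^{-1}\sigma y$ projects to the loop underlying $W^{-1}\delta(E)^{-1}(D_V)_*(W)$, and every $D_V$-conjugate of $\delta(E)^{-1}$ arises in this way. The loop has the fewest edges exactly when $y$ is fixed by $\delta(E)^{-1}\sigma$ or lies on its axis.

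(b) Write $\eps=(U,E)$ and $\eps'=(Uh,E')$ with $h\in G_V$. Then $s_\eps=s_{\eps'}$ means $\delta(E')^{-1}=h^{-1}\delta(E)^{-1}H_V(h)$, which (E2) excludes.
\end{proof}

\section{Cancellation bounds}

In this section $A$, $M$, $S$ and $\ell$ belong to one efficient Dehn twist, as in section~\ref{sec:twists}, and $n,k\ge1$.

\subsection{Basic facts on trees}

For $u,v\in F$ let $c(u,v)=\frac12(|u|+|v|-|uv|)$. This is the length of $[o,u^{-1}o]\cap[o,vo]$. We use three standard facts.

\smallskip\noindent
(T1) If $|u_i|>c(u_{i-1},u_i)+c(u_i,u_{i+1})$ for $1<i<r$, then
\[
|u_1\cdots u_r|=\sum_{i=1}^r|u_i|-2\sum_{i=1}^{r-1}c(u_i,u_{i+1}).
\]
Indeed, join the points $u_1\cdots u_io$ by geodesics and erase the backtracking at each corner. Part of every inner segment survives, so the remaining path is locally injective and hence geodesic.

\smallskip\noindent
(T2) We have $|u^n|=n\|u\|+O(1)$. If $u,v\ne1$, and $u^{-1}$ and $v$ have no common positive power, then $c(u^n,v^n)=O(1)$. Indeed, stabilizers of ends of $X$ are cyclic, so $u^{-n}o$ and $v^no$ converge to different ends.

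\smallskip\noindent
(T3) An isometry $g$ of a metric tree has translation length
\[
\max\{0,\ d(p,g^2p)-d(p,gp)\}
\]
for any point $p$. If $g$ is hyperbolic, with translation length $\lambda$ and axis at distance $h$ from $p$, then $d(p,g^jp)=j\lambda+2h$ for $j\ge1$.

\subsection{Linear growth}

\begin{prop}\label{prop:linear}
For vertices $y,y'$ of $S$, any $g\in A$ and any lift $s$,
\begin{align}
|\sigma_y^n\sigma_{y'}^{-n}|&=n\,d(y,y')+O(1),\label{eq:lin1}\\
|\sigma_y^ng\sigma_y^{-n}|&=n\,d(y,gy)+O(1),\label{eq:lin2}\\
\|s^ngs^{-n}\|&=n\,\ell(g)+O(1).\label{eq:lin3}
\end{align}
\end{prop}

\begin{proof}
Apply Lemma~\ref{lem:local} to the geodesic from $y$ to $y'$. Since $\zeta_i$ commutes with $\sigma_{y_i}$, we have $\sigma_{y_{i-1}}^n\sigma_{y_i}^{-n}=\zeta_i^n$, and so
\[
\sigma_y^n\sigma_{y'}^{-n}=\zeta_1^n\cdots\zeta_r^n .
\]
Now (T2) and (T1) give \eqref{eq:lin1}. The identity $\sigma_y^ng\sigma_y^{-n}=\sigma_y^n\sigma_{gy}^{-n}g$ gives \eqref{eq:lin2}. Finally $s^ngs^{-n}$ is conjugate in $A$ to $\sigma_y^ng\sigma_y^{-n}$, so \eqref{eq:lin3} follows from \eqref{eq:lin2} for $g$ and $g^2$, using (T3) in $X$ and in $S$.
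\end{proof}

\begin{lem}\label{lem:end}
Let $s$ be a hyperbolic lift with repelling end $\xi\in\partial S$. Then the stabilizer $B$ of $\xi$ in $A$ is trivial. In particular, $s$ commutes with no non-trivial element of $A$, and no other lift fixes $\xi$.
\end{lem}

\begin{proof}
Each element of $[B,B]$ fixes a ray towards $\xi$ pointwise. Any two of them therefore lie in a common edge stabilizer, and commute by (D1). So the free group $B$ is solvable, hence cyclic.

Suppose $B=\langle g\rangle\ne1$. As $s$ normalizes $B$, the element $s^2$ commutes with $g$. Then $\ell(g)=0$ by \eqref{eq:lin3}, so $g$ fixes a vertex $y$ and commutes with $\sigma_y$. Thus $s^2\sigma_y^{-2}$ lies in the centralizer of $g$ in $A$, which is infinite cyclic. Conjugation by $\sigma_y$ preserves this centralizer and fixes $g$, so it is the identity there. Hence $\sigma_y$ commutes with $s^2$, that is, $\sigma_{s^2y}=\sigma_y$. By \eqref{eq:lin1} this gives $s^2y=y$, a contradiction.

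For the last sentence of the lemma, an element commuting with $s$ fixes $\xi$, and a lift $s'$ fixing $\xi$ has $s's^{-1}\in B$.
\end{proof}

\subsection{Limit lengths}

\begin{prop}\label{prop:quadratic}
If the lifts $s,s'$ are distinct, or both elliptic, then
\[
|s^ns'^{-n}|=\tfrac12\big(\ell(s)+\ell(s')\big)\,n^2+O(n).
\]
\end{prop}

\begin{proof}
Given a vertex $y$, write $s=w\sigma_y$ and $w_k=\sigma_y^kw\sigma_y^{-k}$, with $w_0=w$. Define $w'$ and $w'_k$ from $s'$ in the same way. Then
\[
s^n\sigma_y^{-n}=w_0w_1\cdots w_{n-1},\qquad
s^ns'^{-n}=(w_0\cdots w_{n-1})(w'_0\cdots w'_{n-1})^{-1}.
\]

\smallskip\noindent
\emph{Step 1: for every $y$ we have $|w_0\cdots w_{n-1}|=\frac12\ell(s)n^2+O(n)$.}

Suppose $s$ is elliptic. By \eqref{eq:lin1}, changing $y$ changes $|s^n\sigma_y^{-n}|$ by $O(n)$, so we may assume $sy=y$. Then $w\in A_y$, all $w_k$ equal $w$, and $|w^n|=O(n)$.

Suppose $s$ is hyperbolic, with axis at distance $h$ from $y$. We have $wy=sy$ and $w_0w_1y=s^2y$. So \eqref{eq:lin2}, applied to $w$ and to $w_0w_1$, gives with (T3)
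\[
|w_k|=k(\ell(s)+2h)+O(1),\qquad |w_kw_{k+1}|=k(2\ell(s)+2h)+O(1).
\]
Hence $c(w_k,w_{k+1})=kh+O(1)$, and
\[
|w_k|-c(w_{k-1},w_k)-c(w_k,w_{k+1})=k\,\ell(s)+O(1).
\]
This is positive for all $k$ from some $k_0$ on. By (T1), the product $w_{k_0}\cdots w_{n-1}$ has length $\sum_{k<n}k\,\ell(s)+O(n)$. The omitted factors do not depend on $n$, so the claim follows.

\smallskip\noindent
\emph{Step 2: the two halves together.}

If $s$ or $s'$ is elliptic, one half has length $O(n)$, and Step~1 finishes the proof. Otherwise $s$ and $s'$ have different repelling ends, by Lemma~\ref{lem:end}. Choose $y$ on the line joining these ends. The segments $[y,s^{-1}y]$ and $[y,s'^{-1}y]$ leave $y$ towards the two ends, so they meet only in $y$. Since $ww'^{-1}=ss'^{-1}$, we get
\[
d(y,ww'^{-1}y)=d(s^{-1}y,s'^{-1}y)=d(y,wy)+d(y,w'y).
\]
By \eqref{eq:lin2}, applied to $w$, $w'$ and $ww'^{-1}$, this says $c(w_k,w_k'^{-1})=O(1)$. So for $k_0$ large enough for both $s$ and $s'$, and for large $n$, (T1) applies to the whole product
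\[
w_{k_0}\cdots w_{n-1}\,w_{n-1}'^{-1}\cdots w_{k_0}'^{-1}.
\]
Its length is the sum of the lengths of its two halves, up to $O(1)$.
\end{proof}

\begin{rem}\label{rem:negative}
This section uses only Lemma~\ref{lem:local} and the fact that edge stabilizers in $A$ are cyclic. Both remain true when all lifts are replaced by their inverses, which replaces $\zeta_i$ by $\zeta_i^{-1}$. So the estimates also hold for negative $n$, with $|n|$ on the right-hand sides.
\end{rem}

\section{Parabolic dynamics on Outer space}

Let $H$ be an efficient 2-level Dehn twist and $\phi=\hat H$. We use the notation of section~\ref{sec:two} and give $T$ the edge lengths $L$.

\begin{prop}\label{prop:global}
For every $g\in F$ we have $\|\phi^n(g)\|=n^2\|g\|_T+O(|n|)$.
\end{prop}

\begin{proof}
If $g$ fixes a vertex $x$ of $T$, apply \eqref{eq:lin3} in $M_x$. Otherwise let $(\eps_i)_{i\in\Z}$ be the consecutive edges of the axis of $g$, with $\eps_{i+q}=g\eps_i$. Put $s_i=s_{\eps_i}$, and let $x_i$ be the vertex between $\eps_{i-1}$ and $\eps_i$. We claim that
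\begin{equation}\label{eq:cut}
\|\phi^n(g)\|=\sum_{i=1}^q|s_{i-1}^ns_i^{-n}|+O(1).
\end{equation}

Choose an $F$-equivariant map $\pi:X\to T$ that sends vertices to vertices and each edge with constant speed onto a geodesic, possibly a point. Let $X_i$ be the preimage of the midpoint of $\eps_i$. It is finite, because $X$ has finitely many orbits of edges and $F$ acts freely on the edges of $T$.

The axis in $T$ of $g_n=\sigma^ng\sigma^{-n}$ consists of the edges $\sigma^n\eps_i=h_i\eps_i$, where $h_i=\sigma^ns_i^{-n}\in F$. It is contained in the $\pi$-image of the axis of $g_n$ in $X$, since that image is connected and $g_n$-invariant. So the axis in $X$ contains a point $p_0\in h_0X_0$, and then $p_q=g_np_0$ lies in $h_qX_q$. The path $\pi([p_0,p_q])$ must cross the midpoints of the intermediate edges in order. Thus $[p_0,p_q]$ passes in order through points $p_i\in h_iX_i$, and
\[
\|g_n\|=\sum_{i=1}^qd(p_{i-1},p_i)=\sum_{i=1}^q|h_{i-1}^{-1}h_i|+O(1).
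\]
As $h_{i-1}^{-1}h_i=s_{i-1}^ns_i^{-n}$, this proves \eqref{eq:cut}.

Next, $s_{i-1}$ and $s_i$ are distinct or both elliptic on $S_{x_i}$. Suppose instead that they are equal and hyperbolic. By Lemma~\ref{lem:dictionary}, the edges $\eps_{i-1}$ and $\bar\eps_i$ then lie over the same forward edge of $\G$. So $\bar\eps_i=u\eps_{i-1}$ with $1\ne u\in F_{x_i}$. This $u$ commutes with $s_i$, contrary to Lemma~\ref{lem:end}.

We can therefore apply Proposition~\ref{prop:quadratic} and Remark~\ref{rem:negative} to each term of \eqref{eq:cut}. Using $\ell_{x_1}(s_0)=\ell_{x_{q+1}}(s_q)$ to regroup the sum by edges, we get
\[
\|\phi^n(g)\|=n^2\sum_{i=1}^q\tfrac12\big(\ell_{x_i}(s_i)+\ell_{x_{i+1}}(s_i)\big)+O(|n|).
\]
By (E1) and Lemma~\ref{lem:dictionary}(a), the $i$-th summand is the length of $\eps_i$. So the sum is $\|g\|_T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:parabolic}]
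By Proposition~\ref{prop:global}, the length functions $n^{-2}\|\phi^n(\cdot)\|$ converge to the non-zero function $\|\cdot\|_T$ as $n\to\pm\infty$. All $L(E)$ are positive, so $[T]$ is interior to $\Delta_\G$. A forward edge ends at a non-trivial vertex group, so $\Delta_\G\subset\partial\CVN$.
\end{proof}

\section{Normal form for quadratically growing automorphisms}

We recover $\G$ from the limit point, following \cite{CL99,LY}. Two standard results are needed.
\begin{itemize}
\item Two minimal irreducible actions of a finitely generated group on $\mathbb R$-trees with the same translation lengths are equivariantly isometric \cite[Theorem 3.7]{CM}.
\item If an isomorphism of Bass--Serre trees is equivariant with respect to an isomorphism $\pi_1\G\to\pi_1\G'$, then the outer class of the latter is induced by a graph-of-groups isomorphism $\G\to\G'$ \cite[Proposition 4.4]{Bass}, \cite[Lemma 4.5]{CL99}.
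\end{itemize}
Condition (E1) can force $T$ to have vertices of valence two. The limit point does not see these, so we also have to locate them.

\begin{prop}\label{prop:rigid}
Let $H:\G\to\G$ and $H':\G'\to\G'$ be efficient 2-level Dehn twists. Let $\psi:\pi_1\G\to\pi_1\G'$ be an outer isomorphism with $\psi\hat H^p\psi^{-1}=\hat H'^{p'}$ for some $p,p'\ge1$. Then $\psi=\hat K$ for a graph-of-groups isomorphism $K:\G\to\G'$.
\end{prop}

\begin{proof}
Identify both groups with $F$ by a representative of $\psi$, so that $\hat H^p=\hat H'^{p'}$. Proposition~\ref{prop:global} gives $p^2\|\cdot\|_T=p'^2\|\cdot\|_{T'}$. Both trees are minimal. They are irreducible, since a group with trivial edge stabilizers that preserves an end or a line is virtually abelian. So there is an equivariant homothety $T\to T'$. It suffices to show that each segment $I=[x,x']$ between adjacent branch points has the same number of edges in both trees.

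An interior vertex of $I$ has valence two, so its stabilizer in $F$ is trivial and no forward edge ends there. By (E1), $I$ therefore has at most two edges, and only one if $F_x$ or $F_{x'}$ is trivial. Assume both groups are non-trivial. The lift $s$ that fixes one edge of $I$ fixes all of $I$. By (E1) and Lemma~\ref{lem:dictionary}(a), $I$ has two edges exactly when $s$ is hyperbolic on both $S_x$ and $S_{x'}$.

Let $\alpha$ be conjugation by $s^p$. It is the only representative of $\hat H^p$ that preserves both $F_x$ and $F_{x'}$, since an element of $F$ normalizing both groups fixes $I$ and is trivial. For $1\ne g\in F_x$ we have
\[
\alpha^n(g)=s^{pn}(gsg^{-1})^{-pn}g .
\]
By Lemma~\ref{lem:end} and Proposition~\ref{prop:quadratic}, $|\alpha^n(g)|$ grows quadratically if $s$ is hyperbolic on $S_x$, and at most linearly otherwise. The same holds at $x'$. So the number of edges of $I$ is determined by $\hat H^p$, $F_x$ and $F_{x'}$, and these are the same for $T$ and $T'$.
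\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:normal} and Corollary~\ref{cor:roots}]
The ``if'' statements are clear. For Theorem~\ref{thm:normal}, apply Proposition~\ref{prop:rigid} to a conjugating automorphism, with $p=p'=1$. For Corollary~\ref{cor:roots}(1), apply it with $H'=H$ and $\psi=\phi$, which commutes with $\hat H$. For (2), let $\hat R^m=\hat H$ and $\hat R'^{m'}=\hat H'$. If $\psi\hat R\psi^{-1}=\hat R'$, then $\psi\hat H^{m'}\psi^{-1}=\hat H'^m$, and the proposition applies again.
\end{proof}

\end{document}
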